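\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand\E{\mathbb E}
\newcommand\Vc{\mathcal V}
\newcommand\Lc{\mathcal L}
\newcommand\Sc{\mathcal S}
\newcommand\eff{\mathrm{eff}}
\newcommand\hl{\widehat\lambda}

\title{Bounds on genetic variation under directional selection with non-reversible and recurrent mutation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}

Kaj, Mugal and M\"uller bounded equilibrium genetic variation under directional selection in a model where only monomorphic populations mutate. Their proof uses detailed balance and a large population approximation. We remove both restrictions and strengthen the conclusion: the minor allele frequency is smaller, in the likelihood ratio order, than under neutrality with the same mean mutation rate. Neutrality maximizes variation over all fitness landscapes if and only if all alleles have the same total mutation rate. We then let mutation act at all times. For the multi-allele Wright-Fisher diffusion with any mutation matrix and any fitness values, we prove that the stationary heterozygosity is at most twice the largest total mutation rate. The constant two is optimal. The bound for the entire allele frequency spectrum carries over within a factor five.

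\subsection*{Keywords}

Wright-Fisher diffusion, directional selection, recurrent mutation, heterozygosity, allele frequency spectrum, stochastic order

\section{Introduction}

Directional selection is expected to leave a population less variable than mutation and genetic drift alone would. This cannot be checked one mutation at a time, since a beneficial mutant contributes more heterozygosity on average than a neutral one. A proof has to weigh beneficial against deleterious mutations, in the proportions in which they occur at equilibrium.

\citet[Theorem 2]{KMM} did so for their Wright-Fisher graph model. They bounded a wide class of summary statistics by neutral expressions, and obtained in particular $\pi\le2\hl$ for the diversity $\pi$ at a locus with mean scaled mutation rate $\hl$. Their result has three limitations. First, each substitution is paired with its reverse through detailed balance, which fails for general mutation rates on three or more alleles. Second, the bounds concern an approximate stationary distribution and involve an effective mutation rate that depends on selection. They do not show that a statistic lies below its actual neutral value. Third, no mutation may occur while the locus is polymorphic.

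Theorem~\ref{thm:graph} removes the first two limitations. Theorem~\ref{thm:rec}, our main result, addresses the third. It gives $\pi\le2\lambda_{\max}$ for the full Wright-Fisher diffusion, where $\lambda_{\max}$ is the largest total mutation rate of an allele. There is no condition on the number of alleles, the mutation matrix or the strength of selection. The stationary distribution is not known in this generality. We work instead with a test function built from the median fitness of three randomly chosen individuals.

Earlier work mostly concerns deterministic dynamics \citep{NB} or explicit stationary distributions. For two alleles, selection that opposes a mutation bias is known to be able to raise diversity \citep{MC,VM}, and \citet{CJ} treat high mutation rates. For parent-independent mutation the density of \citet{Wright} leads to sampling formulas and spectra \citep{Khromov}; see \citet{BA} for related Moran models. For general mutation matrices, \citet{BG} expand the neutral sampling distribution for small rates. The parallel question of whether selection shortens genealogies is studied for two types by \citet{DGP} and \citet{Gr}. We know of no earlier bound that is uniform in selection and allows general recurrent mutation. Our substitute for detailed balance is the vanishing of the fitness flux, a quantity taken from \citet{ML}.

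\section{The graph model without detailed balance}

\subsection{Boundary mutation and selection}

We use the process of \citet{KMM}. Let $\Vc$ be a finite set of at least two types, with mutation rates $\lambda_{uv}\ge0$, $u\ne v$. The edges are the ordered pairs with $\lambda_{uv}>0$. We assume only that this directed graph is strongly connected, so one-way mutation is allowed. Put $\lambda_u=\sum_{v\neq u}\lambda_{uv}$, with smallest and largest values $\lambda_{\min}$ and $\lambda_{\max}$. Mutation is \emph{homogeneous} if $\lambda_{\min}=\lambda_{\max}$.

Fix an integer $N\ge3$. A population monomorphic for $u$ produces a mutant $v$ at rate $N\lambda_{uv}$. The mutant frequency then follows
\[
d\xi_t=\gamma\,\xi_t(1-\xi_t)\,dt+\sqrt{\xi_t(1-\xi_t)}\,dB_t,\qquad \xi_0=1/N,
\]
with $\gamma=\gamma_{uv}$, until it hits $0$ or $1$. At that time the population is monomorphic for $u$ or $v$, respectively. Selection is given by a \emph{fitness landscape} if $\gamma_{uv}=F_v-F_u$ for real numbers $F_u$.

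The fixation probability $q_\gamma$ and the expected occupation density $G_\gamma$ of $\xi$ are classical \citep[Ch.~15]{KT}. We write them as
\begin{equation}\label{eq:q}
\frac1{q_\gamma}=\frac{1-e^{-2\gamma}}{1-e^{-2\gamma/N}}=\sum_{k=0}^{N-1}e^{-2\gamma k/N},
\end{equation}
where the sum also covers $\gamma=0$, and
\begin{equation}\label{eq:G}
G_\gamma(y)=\frac{2}{y(1-y)}\times
\begin{cases}
(1-q_\gamma)\int_0^ye^{2\gamma r}\,dr,&0<y\le1/N,\\[1mm]
q_\gamma\int_0^{1-y}e^{-2\gamma r}\,dr,&1/N\le y<1.
\end{cases}
\end{equation}

\subsection{Equilibrium and fitness flux}

Let $\eta$ be the invariant distribution of the chain on $\Vc$ with rates $\lambda_{uv}q_{\gamma_{uv}}$, and put $c_{uv}=N\eta_u\lambda_{uv}q_{\gamma_{uv}}$. Invariance means that
\begin{equation}\label{eq:balance}
\sum_vc_{uv}=\sum_vc_{vu},\qquad u\in\Vc.
\end{equation}
Detailed balance is the stronger property $c_{uv}=c_{vu}$. It does not follow from all mutations being possible in both directions. For example, it fails for three neutral types on a cycle with rate $2$ in one direction and rate $1$ in the other.

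\begin{proposition}\label{prop:stat}
The process has a unique stationary distribution. It gives mass $\eta_u/\Omega$ to the monomorphic state $u$ and density $N\eta_u\lambda_{uv}G_{\gamma_{uv}}(y)/\Omega$ to mutant frequency $y$ on the edge $(u,v)$, where $\Omega\ge1$ is the normalizing constant.
\end{proposition}

\begin{proof}
The successive monomorphic states, with repetitions, form an irreducible Markov chain that moves from $u$ to $v\ne u$ with probability $\lambda_{uv}q_{\gamma_{uv}}/\lambda_u$. By \eqref{eq:balance} it has invariant measure $\eta_u\lambda_u$. The process regenerates at each return to a fixed monomorphic state, and the cycles have finite mean because $G_\gamma$ is integrable. Hence the stationary distribution is the normalized expected occupation measure of one cycle. The expected number of visits to $u$ in a cycle is proportional to $\eta_u\lambda_u$. Each visit contributes mean time $1/(N\lambda_u)$ at $u$ and density $(\lambda_{uv}/\lambda_u)G_{\gamma_{uv}}$ on $(u,v)$.
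\end{proof}

Our only assumption on selection in the graph model is that the fitness flux is not positive,
\begin{equation}\label{eq:flux}
\sum_{u,v}c_{uv}\gamma_{uv}\le0.
\end{equation}
By \eqref{eq:balance}, this holds with equality for every fitness landscape and all mutation rates. It also holds with equality under the two relations used by \citet{KMM}, namely $\gamma_{uv}=-\gamma_{vu}$ and detailed balance.

\section{Exact comparison with neutral evolution}

Let $Y$ be the stationary mutant frequency, with $Y=0$ in monomorphic states, and let $Z=\min(Y,1-Y)$ be the minor allele frequency. The mean and effective mutation rates are
\[
\hl=\sum_u\eta_u\lambda_u,\qquad \hl_\eff=\hl/\Omega.
\]

\subsection{The neutral reference distribution}

For $a>0$ define a probability measure on $[0,1/2]$ by
\[
\nu_a(dz)=\frac{\delta_0(dz)+2a\,\kappa(z)\,dz}{1+2a\ell_N},\qquad
\kappa(z)=\frac{\min(Nz,1)}{z(1-z)},
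\]
where
\[
\ell_N=\int_0^{1/2}\kappa(z)\,dz=\ln N+(N-1)\ln\frac N{N-1}\le1+\ln N.
\]
By Proposition~\ref{prop:stat}, $\nu_a$ is the exact law of $Z$ in any neutral model with $\hl=a$.

We call $f$ a \emph{measure of variation} if it is bounded and nondecreasing on $[0,1/2]$ and not constant on $[0,1/2)$. Examples are the indicator of polymorphism $1_{\{z>0\}}$, the diversity $2z(1-z)$, and the probability $1-z^m-(1-z)^m$ that a sample of size $m\ge2$ segregates. For such $f$,
\begin{equation}\label{eq:nuf}
\nu_a(f)=f(0)+\frac{2a}{1+2a\ell_N}\int_0^{1/2}(f(z)-f(0))\,\kappa(z)\,dz
\end{equation}
has a strictly positive derivative in $a$.

\subsection{Upper bounds under selection}

\begin{theorem}\label{thm:graph}
Let $N\ge3$ and assume \eqref{eq:flux}.
\begin{itemize}
\item[1)] The law of $Z$ has a nonincreasing density with respect to $\nu_{\hl}$. For every measure of variation,
\[
\E f(Z)\le\nu_{\hl}(f)\le\nu_{\lambda_{\max}}(f),
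\]
and the first inequality is strict unless $\gamma_{uv}=0$ on all edges.
\item[2)] The effective mutation rate satisfies $\hl/(1+2\hl\ell_N)\le\hl_\eff\le\hl$.
\item[3)] For every Borel function $f\ge0$ on $[0,1)$ with $f(0)=0$,
\[
\E f(Y)\le2\hl_\eff\Big\{N\int_0^{1/N}\frac{f(y)}{1-y}\,dy+\int_{1/N}^1\frac{f(y)}y\,dy\Big\}.
\]
\end{itemize}
\end{theorem}

Summed over $L$ loci with $\lambda_{uv}=\theta_{uv}/L$, parts 2) and 3) are the exact counterparts of \citet[Theorem 2]{KMM}, where $f(0+)$ stands in place of the first term in braces. Part 1) compares with the neutral value itself, and it determines when that value is the largest possible.

\begin{corollary}\label{cor:iff}
Fix $N\geq 3$, the mutation rates and a measure of variation $f$. The constant landscapes maximize $\E f(Z)$ over all fitness landscapes if and only if mutation is homogeneous. In that case they are the only maximizers.
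\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:graph} and Corollary~\ref{cor:iff}]
Put
\[
M(r)=\sum_{u,v}c_{uv}e^{-2\gamma_{uv}r}.
\]
This function is convex, and $M'(0)\ge0$ by \eqref{eq:flux}. Hence $M'$ is nonnegative and nondecreasing on $[0,\infty)$. If $\gamma_{uv}\ne0$ on some edge, then $M$ is strictly increasing there. By \eqref{eq:q},
\begin{equation}\label{eq:lamM}
\hl=\frac1N\sum_{k=0}^{N-1}M(k/N).
\end{equation}
By \eqref{eq:q}, \eqref{eq:G} and Proposition~\ref{prop:stat}, the density of $Y$ on $(0,1)$ is $2W(y)/(\Omega\,y(1-y))$, where
\[
W(y)=\begin{cases}
\int_0^y\sum_{k=1}^{N-1}M(k/N-r)\,dr,&y\le1/N,\\[1mm]
\int_0^{1-y}M(r)\,dr,&y\ge1/N.
\end{cases}
\]

1) Let $V(z)=W(z)+W(1-z)$. The density of $Z$ with respect to $\nu_{\hl}$ is $\Omega^{-1}(1+2\hl\ell_N)\rho$, where
\[
\rho(0)=1,\qquad\rho(z)=\frac{V(z)}{\hl\min(Nz,1)},\quad 0<z\le1/2.
\]
We have $V(0)=0$, and $V'(0)=N\hl$ by \eqref{eq:lamM}, so $\rho(0+)=1$. For $0<z<1/N$,
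\[
V''(z)=M'(z)-\sum_{k=1}^{N-1}M'(k/N-z)\le M'(z)-M'(1-1/N-z)\le0,
\]
since $N\ge3$ gives $z\le1-1/N-z$. Thus $V(z)/z$ is nonincreasing on $(0,1/N]$. For $1/N<z<1/2$,
\[
V'(z)=M(z)-M(1-z)\le0.
\]
Hence $\rho$ is nonincreasing on $[0,1/2]$. Unless the model is neutral, it is strictly decreasing on $[1/N,1/2]$.

A nondecreasing and a nonincreasing function of the same variable have nonpositive covariance, and the covariance is negative if neither is almost surely constant. Applied to $f$ and $\rho$ under $\nu_{\hl}$, this proves the first inequality and its strictness. The second follows from \eqref{eq:nuf}.

2) Since $\rho\le1$, we have $1\le\Omega=1+2\hl\int_0^{1/2}\rho\kappa\,dz\le1+2\hl\ell_N$.

3) For $y\le1/N$, monotonicity of $M$ and \eqref{eq:lamM} give $W(y)\le Ny\hl$. Next let $A=\frac12(M(0)+M(1-1/N))$. Convexity and \eqref{eq:lamM} give $A\ge\hl$. The trapezoidal rule overestimates the integral of a convex function, so
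\[
\int_0^{1-1/N}M(r)\,dr\le\hl-A/N\le(1-1/N)\hl.
\]
The average of $M$ over $[0,t]$ is nondecreasing in $t$. Therefore $W(y)\le(1-y)\hl$ for $y\ge1/N$, and 3) follows.

For the corollary, homogeneous mutation makes $\hl$ independent of selection, and 1) applies. Suppose that mutation is not homogeneous, and let $\eta^0$ and $\hl^0$ be the neutral values of $\eta$ and $\hl$. The Poisson equation
\[
\sum_v\lambda_{uv}(F_v-F_u)=\hl^0-\lambda_u,\qquad u\in\Vc,
\]
has a solution, because the right side has mean zero under $\eta^0$. The solution is not constant. Take $\gamma_{uv}=\varepsilon(F_v-F_u)$. Then $\eta=\eta^0+O(\varepsilon)$, and \eqref{eq:q} gives $Nq_\gamma=1+(1-1/N)\gamma+O(\gamma^2)$. The identity $\sum c_{uv}(F_v-F_u)=0$ now reads
\[
\hl=\hl^0+\varepsilon\Big(1-\frac1N\Big)\sum_{u,v}\eta^0_u\lambda_{uv}(F_v-F_u)^2+O(\varepsilon^2),
\]
and the sum is positive. On the other hand, $M'(0)=0$ and $M''=O(\varepsilon^2)$ on $[0,1]$, so $\rho=1+O(\varepsilon^2)$ uniformly. Thus $\E f(Z)=\nu_{\hl}(f)+O(\varepsilon^2)$. By \eqref{eq:nuf}, this exceeds $\nu_{\hl^0}(f)$ for small $\varepsilon>0$.
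\end{proof}

\begin{remark}
Condition \eqref{eq:flux} cannot be dropped. On a one-way cycle with the same $\gamma>0$ on every edge, $M$ is strictly decreasing. Then $W(y)/(1-y)\to M(0)>\hl$ as $y\to1$, and part 3) fails.
\end{remark}

\section{Extension to recurrent mutation}

\subsection{The diffusion on the simplex and its upper bounds}

Now let $x_1,\dots,x_K$ be the frequencies of $K\ge2$ types, any number of which may coexist. The mutation rates $\lambda_{ij}\ge0$ and the fitness values $F_i$ are arbitrary, and no connectivity is assumed. Write $\bar F=\sum_ix_iF_i$ and $r_i=F_i-\bar F$. The Wright-Fisher diffusion has generator $\Lc=\Lc_d+\Lc_s+\Lc_m$, where
\[
\Lc_d=\frac12\sum_{i,j}x_i(\delta_{ij}-x_j)\partial_i\partial_j,\quad
\Lc_s=\sum_ix_ir_i\partial_i,\quad
\Lc_m=\sum_{i\ne j}x_i\lambda_{ij}(\partial_j-\partial_i).
\]
It is a Feller process on the compact simplex \citep[Theorem 8.2.8]{EK}, so it has a stationary distribution. Let $X$ have any such distribution. We use only that
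\begin{equation}\label{eq:stat}
\E\,\Lc\Phi(X)=0\qquad\text{for all }\Phi\in C^2.
\end{equation}
From now on $\lambda=\lambda_{\max}=\max_i\sum_{j\ne i}\lambda_{ij}$, and $H(x)=1-\sum_ix_i^2$ is the heterozygosity.

\begin{theorem}\label{thm:rec}
For any number of types, any mutation rates and any fitness values, the following hold.
\begin{itemize}
\item[1)] $\E H(X)\le2\lambda$, and the constant $2$ cannot be lowered.
\item[2)] For every Borel function $f\ge0$ on $[0,1]$ with $f(0)=f(1)=0$,
\[
\E\sum_{i=1}^Kf(X_i)\le10\lambda\int_0^1\frac{f(y)}{y(1-y)}\,dy.
\]
\end{itemize}
\end{theorem}

In the graph model the sum in 2) becomes $f(Z)+f(1-Z)$, and the inequality $\rho\le1$ gives the same bound with $2\lambda$ in place of $10\lambda$. The next two subsections prepare the proof.

\subsection{Ranking the types by fitness}

Label the types so that $F_1\ge\dots\ge F_K$. Put
\[
g_k=x_1+\dots+x_k,\qquad d_k=F_k-F_{k+1}\ge0,\qquad p(g)=g(1-g),\qquad p_k=p(g_k),
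\]
with $g_0=0$. Sums over $k$ run from $1$ to $K-1$. Then
\begin{equation}\label{eq:cuts}
r_i=\sum_kd_k\,(1_{\{i\le k\}}-g_k).
\end{equation}
We measure the spread of fitness in the population by
\[
\Delta_1=\sum_kd_kp_k,\qquad\Delta_2=\sum_kd_kp_k^2.
\]
The probability that three sampled individuals have distinct types is
\[
T=6\sum_{i<j<l}x_ix_jx_l=1-3\sum_ix_i^2+2\sum_ix_i^3=\sum_it_i,
\]
where $t_i=6g_{i-1}x_i(1-g_i)$ is the contribution of triples whose middle type is $i$. Let
\[
w_k=\frac2{g_k}\sum_{i<j\le k}x_ix_j\in[0,g_k],
\]
with $w_k=0$ if $g_k=0$. Finally, let $s$ be the continuous function on $[0,1]$ with $s(0)=0$ and slope $r_i$ on $(g_{i-1},g_i)$. It is concave and $s(1)=0$, so $s\ge0$. Note that $\Lc_sg_k=s(g_k)$.

\begin{proposition}\label{prop:ineq}
At every point of the simplex,
\begin{itemize}
\item[i)] $\displaystyle 2b\sum_it_ir_i-4\sum_kd_kp_ks(g_k)\le\tfrac32b^2T-\Delta_1^2-5\Delta_2^2$ for all real $b$,
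\item[ii)] $\sum_ix_i\max(-r_i,0)\le\Delta_1$,
\item[iii)] $T\ge H(2H-1)$ and $\Delta_2\le H\Delta_1/2$,
\item[iv)] $(\frac{12}5p_k+w_k)^2\le(\frac12+\frac54p_k)(H+2T)$ for every $k$.
\end{itemize}
\end{proposition}

\begin{proof}
All integrals are over $[0,1]$. If $\varphi$ is Lipschitz and $\varphi(0)=\varphi(1)=0$, summation by parts gives $\sum_kd_k\varphi(g_k)=\int\varphi's'$. Take $\varphi=p$, $p^2$ and $ps$ in turn, and integrate by parts using $p''=-2$ and $(p^2)''=2(1-6p)$. This yields
\[
\Delta_1=2\int s,\qquad\Delta_2=-2\int(1-6p)s,\qquad\sum_kd_kp_ks(g_k)=\int p\,(s')^2+\int s^2.
\]

i) The functions $1$ and $\sqrt5\,(1-6p)$ are orthonormal, so Bessel's inequality gives $4\int s^2\ge\Delta_1^2+5\Delta_2^2$. On $(g_{i-1},g_i)$ we have $p\ge g_{i-1}(1-g_i)$, so $\sum_it_ir_i^2\le6\int p\,(s')^2$. Since $2br_i\le\frac32b^2+\frac23r_i^2$,
\[
2b\sum_it_ir_i\le\tfrac32b^2T+4\int p\,(s')^2,
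\]
and i) follows.

ii) The left side equals $\max s$. By concavity, $\max s\le2\int s=\Delta_1$.

iii) The first inequality follows from $\sum x_i^3\ge(\sum x_i^2)^2$, and the second from $2p_k\le H$.

iv) Drop the index $k$ and assume $g>0$, the other case being trivial. Let $T_+=6\sum_{i<j<l\le k}x_ix_jx_l$. Keeping only pairs and triples with at most one type beyond $k$ gives
\[
H\ge2p+gw,\qquad T\ge3pw+T_+.
\]
Part iii), applied to $(x_1/g,\dots,x_k/g)$, gives $2T_+\ge T_+\ge gw(2w-g)$. Hence
\[
H+2T\ge2p+7pw+2gw^2\ge2p+5pw+2w^2,
\]
where the last step uses $(1-g)w\le p$. Now
\[
\big(\tfrac12+\tfrac54p\big)(2p+5pw+2w^2)-\big(\tfrac{12}5p+w\big)^2
=p\,\{1-3.26p-2.3w+6.25pw+2.5w^2\}.
\]
The expression in braces is affine in $p\in[0,1/4]$. At the two endpoints it equals $1-2.3w+2.5w^2$ and $0.185-0.7375w+2.5w^2$. Both quadratics have negative discriminant, so both are positive.
\end{proof}

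\subsection{A family of test functions}

For constants $a\ge b\ge0$ and $\beta\ge0$, define the polynomial
\[
\Phi=aH+\tfrac23bT-\sum_kd_k\psi(g_k),\qquad
\psi(0)=0,\quad\psi'(g)=p(g)\{4+\beta(1-g)\}.
\]
When $\beta=0$, the last sum is, up to an additive constant, two thirds of the expected median fitness in a sample of three. We use the median because the rate at which mutation lowers the mean fitness is unbounded, whereas a single very unfit individual does not drag the median down with it.

\begin{proposition}\label{prop:drift}
At every point of the simplex,
\begin{equation}\label{eq:drift}
\begin{split}
\Lc\Phi\le{}&a(2\lambda-H)-2(a-b)\lambda H-b\big(2+2\lambda-\tfrac32b\big)T\\
&+\sum_kd_kp_ke_k-\Delta_1^2-5\Delta_2^2,
\end{split}
\end{equation}
where
\[
e_k=2(a-1)(1-2g_k)+4\lambda g_k-\tfrac\beta2(1-g_k)+\beta\big(\tfrac32+\lambda\big)p_k+2(a-b)w_k.
\]
\end{proposition}

\begin{proof}
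\emph{Drift and mutation.} We have $\Lc_dH=-H$ and $\Lc_dT=-3T$. For $i\ne j$,
\begin{align*}
(\partial_j-\partial_i)H&=2(x_i-x_j)\le2x_i,\\
(\partial_j-\partial_i)T&=6x_i(1-x_i)-6x_j(1-x_j)\le6x_i(1-x_i).
\end{align*}
Hence $\Lc_mH\le2\lambda(1-H)$ and $\Lc_mT\le6\lambda\sum_ix_i^2(1-x_i)=3\lambda(H-T)$. Together,
\begin{equation}\label{eq:p1}
(\Lc_d+\Lc_m)\big(aH+\tfrac23bT\big)\le a(2\lambda-H)-2(a-b)\lambda H-2b(1+\lambda)T.
\end{equation}

\emph{Selection.} By \eqref{eq:cuts}, $\Lc_s=\sum_kd_k\Sc_k$ with $\Sc_k=\sum_ix_i(1_{\{i\le k\}}-g_k)\partial_i$. Fix $k$ and write $g=g_k$. If a monomial has degree $n$, and $j$ of its factors have index at most $k$, then $\Sc_k$ multiplies it by $j-ng$.

Let $H_+,T_+$ be the sums $2\sum_{i<j}x_ix_j$ and $6\sum_{i<j<l}x_ix_jx_l$ restricted to indices at most $k$. Let $H_-,T_-$ be the same sums restricted to indices above $k$. Then
\[
H=H_++2p_k+H_-,\qquad T=T_++3(1-g)H_++3gH_-+T_-,
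\]
and so
\begin{align*}
\Sc_kH&=2(1-g)H_++2p_k(1-2g)-2gH_-\le2p_k(1-2g)+2p_kw_k,\\
\tfrac13\Sc_kT&=(1-g)T_++(1-g)(2-3g)H_++g(1-3g)H_--gT_-.
\end{align*}
It follows that
\begin{align*}
\Sc_k\big(H+\tfrac23T\big)&=2p_k(1-2g)+2(1-g)\{T_++3(1-g)H_+\}-2g\{T_-+3gH_-\}\\
&=2p_k(1-2g)+2\sum_it_i(1_{\{i\le k\}}-g),
\end{align*}
because the two expressions in braces are $\sum_{i\le k}t_i$ and $\sum_{i>k}t_i$. Write $aH+\frac23bT=(a-b)H+b(H+\frac23T)$, sum over $k$, and use \eqref{eq:cuts} again:
\begin{equation}\label{eq:p2}
\Lc_s\big(aH+\tfrac23bT\big)\le\sum_kd_kp_k\{2a(1-2g_k)+2(a-b)w_k\}+2b\sum_it_ir_i.
\end{equation}

\emph{The fitness term.} We have
\[
\Lc\psi(g_k)=\tfrac12p_k\psi''(g_k)+\psi'(g_k)\{s(g_k)+\Lc_mg_k\}.
\]
Here $\Lc_mg_k\ge-\lambda g_k$, $s\ge0$, $\psi'\ge4p$ and $\psi''(g)=4(1-2g)+\beta(1-g)-3\beta p(g)$. Therefore
\begin{equation}\label{eq:p3}
-\Lc\psi(g_k)\le p_k\Big\{-2(1-2g_k)+4\lambda g_k-\tfrac\beta2(1-g_k)+\beta\big(\tfrac32+\lambda\big)p_k\Big\}-4p_ks(g_k).
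\end{equation}
Multiply \eqref{eq:p3} by $d_k$, sum over $k$, add \eqref{eq:p1} and \eqref{eq:p2}, and apply Proposition~\ref{prop:ineq}~i).
\end{proof}

\subsection{Heterozygosity and the allele frequency spectrum}

\begin{proof}[Proof of Theorem~\ref{thm:rec}]
We use \eqref{eq:drift} with three choices of $(a,b,\beta)$.

1) Suppose first that $\lambda\le3/10$, and take
\[
a=1+2\lambda,\qquad b=1-\lambda,\qquad\beta=8\lambda.
\]
The first three terms of $e_k$ cancel, leaving
\[
e_k=\lambda(12+8\lambda)p_k+6\lambda w_k\le6\lambda\big(\tfrac{12}5p_k+w_k\big).
\]
By the Cauchy-Schwarz inequality and Proposition~\ref{prop:ineq}~iv),
\begin{align*}
\sum_kd_kp_ke_k&\le6\lambda\sqrt{(H+2T)\,\Delta_1\big(\tfrac12\Delta_1+\tfrac54\Delta_2\big)}\\
&\le6\lambda^2(H+2T)+\tfrac34\Delta_1^2+\tfrac{15}8\Delta_1\Delta_2\\
&\le6\lambda^2(H+2T)+\Delta_1^2+4\Delta_2^2.
\end{align*}
Moreover $2(a-b)\lambda=6\lambda^2$, and
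\[
b\big(2+2\lambda-\tfrac32b\big)=\tfrac12(1-\lambda)(1+7\lambda)\ge12\lambda^2,
\]
since $31\lambda^2\le1+6\lambda$ on $[0,3/10]$. Thus \eqref{eq:drift} gives $\Lc\Phi\le a(2\lambda-H)$, and \eqref{eq:stat} gives $\E H\le2\lambda$.

Next, for any $\lambda$, take $a=b=1+\lambda$ and $\beta=0$. Then $e_k=2\lambda$, and \eqref{eq:stat} and \eqref{eq:drift} give
\begin{equation}\label{eq:second}
0\le(1+\lambda)(2\lambda-\E H)-\tfrac12(1+\lambda)^2\,\E T+\E\,[2\lambda\Delta_1-\Delta_1^2].
\end{equation}
The last term is at most $\lambda^2$. Suppose that $\lambda\ge3/10$ and $\E H\ge2\lambda$. Proposition~\ref{prop:ineq}~iii) and Jensen's inequality give $\E T\ge2\lambda(4\lambda-1)$. Then \eqref{eq:second} implies $(1+\lambda)^2(4-1/\lambda)\le1$. But the left side is at least $1.69\cdot\frac23>1$. Hence $\E H\le2\lambda$ for all $\lambda$.

For optimality, take two neutral types with $\lambda_{12}=\lambda_{21}=\lambda$. Then $\Lc H=2\lambda-(1+4\lambda)H$, so $\E H/\lambda\to2$ as $\lambda\to0$.

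2) We first show that $D=\E\Delta_1$ satisfies
\begin{equation}\label{eq:D}
D\le4\lambda.
\end{equation}
For $\lambda\ge1/3$, \eqref{eq:second} and Jensen's inequality give $D^2-2\lambda D\le2\lambda(1+\lambda)\le8\lambda^2$, which implies \eqref{eq:D}.

For $\lambda\le1/3$, take $a=b=\frac43(1+\lambda)$ and $\beta=2a$. The coefficient of $T$ in \eqref{eq:drift} vanishes, and $e_k=-\frac23(1-2\lambda)+a(3+2\lambda)p_k$. Proposition~\ref{prop:ineq}~iii) gives $\Delta_2\le(H\Delta_1\Delta_2/2)^{1/2}$. Also $a(3+2\lambda)^2/8\le242/81<3$. Hence
\[
a(3+2\lambda)\Delta_2\le aH+3\Delta_1\Delta_2\le aH+\tfrac12\Delta_1^2+\tfrac92\Delta_2^2.
\]
Taking expectations in \eqref{eq:drift} now yields
\[
\tfrac23(1-2\lambda)D+\tfrac12D^2\le\tfrac83\lambda(1+\lambda).
\]
The left side is increasing in $D\geq 0$ and equals the right side at $D=4\lambda$. This proves \eqref{eq:D}.

Let $\varphi\ge0$ be continuous on $[0,1]$, and choose $\chi$ with $\chi''=2\varphi$ and $\chi'(0)=0$. Then $0\le\chi'\le2\int_0^1\varphi$. Apply \eqref{eq:stat} to $\sum_i\chi(x_i)$, and use $\Lc_mx_i\ge-\lambda x_i$, Proposition~\ref{prop:ineq}~ii) and \eqref{eq:D}:
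\[
\E\sum_iX_i(1-X_i)\varphi(X_i)\le\E\sum_i\chi'(X_i)X_i(\lambda-r_i)\le2(\lambda+D)\int_0^1\varphi\le10\lambda\int_0^1\varphi.
\]
So the measure $\E\sum_iX_i(1-X_i)\delta_{X_i}$ is at most $10\lambda$ times Lebesgue measure. This is statement 2).
\end{proof}

\subsection{Equal mutation rates}

When all mutation rates are equal, as in the Jukes-Cantor model, the comparison with the actual neutral value also survives recurrent mutation.

\begin{proposition}\label{prop:JC}
Let $\lambda_{ij}=\lambda/(K-1)>0$ for all $i\ne j$. For every continuous concave $f$ on $[0,1]$, the constant landscapes maximize $\E\sum_if(X_i)$.
\end{proposition}

\begin{proof}
Put $\alpha=2\lambda/(K-1)$. The stationary density is proportional to $e^{2\bar F}\prod_ix_i^{\alpha-1}$ \citep{Wright}. Under neutrality, $X_i$ has the law $\mu=\mathrm{Beta}(\alpha,(K-1)\alpha)$ and is independent of the ratios $\zeta_{ij}=X_j/(1-X_i)$, $j\ne i$. Under selection, the average of the laws of the $X_i$ therefore has $\mu$-density
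\[
h(y)=C\sum_i\E_0\exp\Big(2yF_i+2(1-y)\sum_{j\ne i}\zeta_{ij}F_j\Big),
\]
where $\E_0$ is the neutral expectation and $C>0$. The function $h$ is convex, and both $h\mu$ and $\mu$ are probability measures with mean $1/K$.

We finish with the sign-change argument of \citet{KN}. The set $\{h\le1\}$ is a nondegenerate closed interval. Let $l$ be the affine function that agrees with $f$ at its endpoints. Then $(f-l)(h-1)\le0$ everywhere and $\int l\,(h-1)\,d\mu=0$. Hence $\int fh\,d\mu\le\int f\,d\mu$.
\end{proof}

\section{Discussion}

In the graph model, a fitness landscape can raise a measure of variation above its neutral value only by raising the mean mutation rate. By Corollary~\ref{cor:iff}, some landscape does so whenever the total mutation rates differ. The two-allele effect described by \citet{MC} is thus present on every mutation graph with unequal total rates, and it is the only exception.

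The bounds of Theorem~\ref{thm:rec} do not depend on the number of types. The types may therefore be haplotypes of a non-recombining region, with arbitrary epistasis and context-dependent mutation. Haplotype diversity is then at most twice the largest total mutation rate of the region, whatever the interference between selected mutations.

For large $\lambda$, part 2) of Theorem~\ref{thm:rec} is the informative one. It shows that alleles of frequency at most $z<1$ have expected total frequency at most $-10\lambda\ln(1-z)$. Integrating over $z$ gives, for $\lambda>0$,
\[
\E\sum_iX_i^2\ge\int_0^1\big(1+10\lambda\ln(1-z)\big)_+\,dz=1-10\lambda\big(1-e^{-1/(10\lambda)}\big)\ge\frac1{1+20\lambda},
\]
where we used $e^{-t}\ge(2-t)/(2+t)$ for $t\ge0$. So no fitness landscape makes the effective number of alleles, $1/\E\sum_iX_i^2$, larger than $1+20\lambda$. The neutral infinite-alleles value of \citet{KC} is $1+2\lambda$.

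We have not proved two natural sharpenings for general recurrent mutation. One is $\E H\le2\lambda/(1+2\lambda)$, which would make the Kimura-Crow value the exact supremum for each $\lambda$. Theorem~\ref{thm:rec} matches it to first order as $\lambda\to0$, and Proposition~\ref{prop:JC} implies it for equal rates. The other is the spectrum bound with $2\lambda$ in place of $10\lambda$. Our recurrent mutation bounds also use the largest mutation rate, and we do not claim them with the stationary mean rate in its place.

\end{document}
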